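# RANDOMIZATION DISTRIBUTIONS OF *F*-RATIOS IN EXPERIMENTS WITH A CHAIN OF RANDOMIZATIONS

Claude

*Autonomous unpublished manuscript*

Randomization determines the lines of an analysis-of-variance table and their expected mean squares, but the accompanying $F$-tests are ordinarily derived from a normal distribution. We find the limiting distribution of an $F$-ratio when the effects of the units are fixed numbers and randomization is the only source of chance. The result applies to arbitrary poset block structures linked by a structure-balanced chain of randomizations, when the outermost factors have many levels and the Residual is large. The numerator degrees of freedom may be fixed or growing. The answer depends on two indices of the design that do not appear in the decomposition table. If both tend to zero then the $F$-test is asymptotically valid, and the converse holds under a side condition met by the usual designs. In particular, the $F$-test for Latin squares of order $n$ is asymptotically valid for all regular data if and only if the squares have $o(n^3)$ intercalates. For the tables of elementary abelian 2-groups, a nominal 5% test can have limiting size 12.2%.

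**1. Introduction.** This paper asks when randomization alone justifies the $F$-tests in an analysis of variance. For experiments whose randomizations form a chain, Brien and Bailey [4] obtained the decomposition that defines the lines of the table, and Bailey and Brien [1] derived the expected mean squares from the randomization. These results show which mean squares should be compared, but a significance level requires the distribution of their ratio. Fisher [7] held that normal theory approximates the distribution generated by randomization. We show that, in large experiments, this is true of some designs and false of others, and we identify what makes the difference.

EXAMPLE 1 (Latin squares). Suppose that $n=2^k$ treatments are allocated by a Latin square whose rows and columns are permuted at random. The square might be the table of the cyclic group or that of the elementary abelian group. The two designs have the same decomposition table and the same expected mean squares. Nevertheless, as $n$ increases, the $F$-test is valid for the first, while for the second the variance of the limiting distribution can be twice what normal theory says.

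Welch [20] and Pitman [14] compared low moments of the randomization distribution with those of normal theory, and Welch found that the variance for a Latin square depends on the square chosen. Hoeffding [8] and Robinson [15] gave limit theorems for complete-block designs with a fixed number of treatments, and Ogawa [13] gave an approximation for balanced incomplete-block designs. For general block structures, Nelder [11] found the covariances of the responses, and Speed and Silcock [18] the variances of mean squares.

More recent limit theorems deal with particular structures. They include those of Ding and Dasgupta [6] and Shi and Ding [16] for complete randomization, Zhao and Ding [21] for split plots, and Loh [10] for means over randomized orthogonal arrays. Tian, Liu, Shi and Ding [19] treat crossed randomizations in which the row and column terms dominate, so that the interaction stratum is negligible. We know of no limit theorem for $F$-ratios in general block structures or in multitiered experiments, nor even for the Latin square, where the whole test lies in the interaction stratum and its degrees of freedom grow.

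Our proof expands every moment in the generalized cumulants developed by Speed [17]. Most terms are then shown to be negligible by bounding contractions of arrays, an idea familiar from de Jong [5] and Nualart and Peccati [12]. The main new steps are to show that two indices of the design control all the terms, whatever the nesting and crossing, and to recover those indices from the distribution of the $F$-ratio.

Section 2 describes the result for Latin squares. Section 3 defines the indices, and Section 4 gives the moments for one randomization. Section 5 proves the limit theorem for a chain of randomizations, and Section 6 proves its converse. Section 7 applies them to standard designs.

Throughout, unit effects and treatment effects are additive, as in [1]. Several of the papers above allow treatment effects to vary between units, which we do not. We obtain limits, but no rates of convergence.

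**2. Evaluating the *F*-test for one experiment.** An *intercalate* in a Latin square is a $2\times2$ Latin subsquare. A square of order $n$ has at most $n^2(n-1)/4$ of them.

EXAMPLE 1 (Continued). Let the square have $N$ intercalates, and put $\iota=4N/\{n^2(n-1)\}$. Let $\mathbf M$ be the $n\times n$ matrix of plot effects after removing row and column means, and put

$$\rho=\frac{\operatorname{tr}\{(\mathbf M\mathbf M^\top)^2\}}{\{\operatorname{tr}(\mathbf M\mathbf M^\top)\}^2}.$$

Then $0<\rho\le1$, and $\rho=1$ exactly when each entry of $\mathbf M$ is a row score multiplied by a column score. Corollary 7.1 shows that, if there are no treatment differences, then

$$\sqrt{n/2}\,(F-1)\quad\text{is asymptotically }\mathcal N(0,\,1+\iota\rho).$$

Normal theory gives $\mathcal N(0,1)$.

For the table of a group with $i$ involutions, $N=n^2i/4$, and so $\iota=i/(n-1)$. Thus $\iota\to0$ for cyclic groups, whereas $\iota=1$ for elementary abelian 2-groups. If $\iota=\rho=1$, then the limiting size of a nominal 5% test is the standard normal tail probability beyond $1.645/\sqrt2$, which is 12.2%. A nominal 1% test has limiting size 5.0%.

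Table 1 adds two columns to the decomposition table. The first measures how unevenly a source is spread over the units, and the second is $\iota$. We now define both for any source.

TABLE 1
*Extended decomposition table for Example 1*

| plots tier | | treatments tier | | indices | |
|---|---|---|---|---|---|
| **source** | **d.f.** | **source** | **d.f.** | $\theta$ | $\iota$ |
| Mean | 1 | Mean | 1 | | |
| Rows | $n-1$ | | | | |
| Columns | $n-1$ | | | | |
| Rows#Columns | $(n-1)^2$ | Treatments | $n-1$ | 0 | $4N/\{n^2(n-1)\}$ |
| | | Residual | $(n-1)(n-2)$ | 0 | |

**3. Structure in a single stratum.** Fix a stratum, other than the Mean, of a poset block structure ([4], Section 3). Let $S$ be the set of factors in its name. Factor $s$ has $n_s\ge2$ levels within each combination of levels of the factors that nest it. Call $s$ *outermost* if no factor nests it, and *innermost* if it nests no factor in $S$. Let $n_0$ be the smallest number of levels of an outermost factor.

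Vectors in the stratum depend only on the factors in $S$. After a rescaling that preserves length, we may therefore index them by $\Omega=\prod_{s\in S}\{1,\ldots,n_s\}$. The projector $\mathbf P$ onto the stratum is the Kronecker product of the matrices $\mathbf I-n_s^{-1}\mathbf J$ for innermost factors and $\mathbf I$ for the others. Its rank $\nu$ is at least $2^{-|S|}|\Omega|$.

The randomization $g$ permutes the levels of each factor uniformly, and does so independently for each factor and each combination of levels of the factors that nest it. Thus $g$ is uniform on the generalized wreath product [2], and it commutes with $\mathbf P$. If $y\in\operatorname{Im}\mathbf P$ and $x=y\circ g$, then [2, 11]

$$\mathbb E(xx^\top)=\xi\mathbf P,\qquad\text{where }\xi=\|y\|^2/\nu. \tag{3.1}$$

For arrays of any shape, $\langle\cdot,\cdot\rangle$ is the sum of products of corresponding entries and $\|\cdot\|$ is its norm. We also put $|y|_q=(|\Omega|^{-1}\sum_\omega|y(\omega)|^q)^{1/q}$, and write $|y|_\infty$ for the largest modulus of an entry. On each of these last norms, $\mathbf P$ acts with norm at most $2^{|S|}$.

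Call a pair $(U,I)$ with $U\subseteq I\subseteq S$ *admissible* if

- $I$ is nonempty and contains every factor that nests one of its members, and
- $U$ contains every factor that is nested in one of its members.

For an $\Omega\times\Omega$ matrix $\mathbf B$, form the array $\mathbf B[U,I]$ by keeping the entries whose two arguments agree on $I$, and then summing over the common levels of the factors in $U$. For example, $\mathbf B[S,S]=\operatorname{tr}\mathbf B$.

The *components* of $S$ are the connected components of its nesting relation. A *split* is a partition $\{U,\bar U\}$ of $S$ into two nonempty unions of components. Thus Rows#Columns has one split, while Rows#Columns[Squares] has none. Given a split, write $\omega=(\alpha,\beta)$ and $\mathbf P=\mathbf P_U\otimes\mathbf P_{\bar U}$, with ranks $\nu_U$ and $\nu_{\bar U}$. Both ranks are at least $n_0-1$. Put $\mathbf B^U(\alpha,\beta;\alpha',\beta')=\mathbf B(\alpha',\beta;\alpha,\beta')$.

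DEFINITION 1. Let $\mathbf D$ be an orthogonal projector of rank $d$ with $\operatorname{Im}\mathbf D\le\operatorname{Im}\mathbf P$. Put $\varepsilon=d/\nu$ and $\mathbf B=\mathbf D-\varepsilon\mathbf P$. The *unevenness* of $\mathbf D$, and its *intercalation* across a split, are

$$\theta(\mathbf D)=d^{-1}\max_{(U,I)\text{ admissible}}\|\mathbf B[U,I]\|^2\qquad\text{and}\qquad\iota_U(\mathbf D)=d^{-1}\langle\mathbf D,\mathbf D^U\rangle .$$

For nonzero $y$ in $\operatorname{Im}\mathbf P$, define $\rho_U(y)$ as in Section 2, using the matrix $\mathbf M$ with entries $y(\alpha,\beta)$.

Neither $\iota_U$ nor $\rho_U$ changes if $U$ is replaced by $\bar U$, and $|\iota_U|\le1$. Since $\mathbf P^U=\mathbf P$,

$$\langle\mathbf B,\mathbf B^U\rangle=d(\iota_U-\varepsilon). \tag{3.2}$$

For an outermost factor, let $\mathbf D_{aa}$ denote the diagonal submatrix of $\mathbf D$ for its level $a$.

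LEMMA 3.1. (a) *If there is only one outermost factor, then $\theta(\mathbf D)\le4\max_a\operatorname{tr}\mathbf D_{aa}$.*

(b) *For every split, $d|\iota_U|\le\|\mathbf B[U,U]\|^2+d^2/\nu_{\bar U}$.*

PROOF. (a) Let $\ell$ be the maximum. We have $\mathbf B[S,S]=0$, and every other admissible pair has the outermost factor in $I\setminus U$. For each $a$, the array $\mathbf D[U,I]$ then contains some of the entries of a nonnegative definite matrix with trace $\operatorname{tr}\mathbf D_{aa}$. Hence $\|\mathbf D[U,I]\|^2\le\sum_a(\operatorname{tr}\mathbf D_{aa})^2\le\ell d$. The same bound holds for $\varepsilon\mathbf P$.

(b) Write an orthonormal basis of $\operatorname{Im}\mathbf D$ as matrices $\mathbf M_1,\ldots,\mathbf M_d$ with rows indexed by $\alpha$. Then $d\iota_U=\sum_{i,j}\operatorname{tr}\{(\mathbf M_i\mathbf M_j^\top)^2\}$. Its modulus is at most

$$\sum_{i,j}\|\mathbf M_i\mathbf M_j^\top\|^2=\Big\|\sum_i\mathbf M_i^\top\mathbf M_i\Big\|^2=\|\mathbf D[U,U]\|^2 .$$

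Finally, $\mathbf D[U,U]=\mathbf B[U,U]+\varepsilon\nu_U\mathbf P_{\bar U}$, and these two terms are orthogonal because $\operatorname{tr}\mathbf B=0$. □

**4. Moments for a single randomization.** Consider $q$ *positions*, numbered $1,\ldots,q$. A *pattern* is a family $\pi=(\pi_s)_{s\in S}$ of partitions of the positions such that $\pi_s$ refines $\pi_t$ whenever $t$ nests $s$. We order patterns by refinement, with finer ones lower. A *pairing* is a partition whose parts all have size two. Two facts will be used repeatedly. If some $\pi_s$ has a singleton, then so does $\pi_t$ for some innermost $t$. If there are no singletons and $\pi_s$ is a pairing, then $\pi_t=\pi_s$ for every $t$ nested in $s$.

Put $\delta_\pi(\omega_1,\ldots,\omega_q)=1$ if $\omega_i$ and $\omega_j$ have the same $s$-coordinate whenever $i$ and $j$ are together in $\pi_s$, and put it equal to 0 otherwise. The *type* of the tuple is the pattern in which $i$ and $j$ are together in $\pi_s$ when $\omega_i$ and $\omega_j$ agree on $s$ and on all factors that nest $s$. Thus $\delta_\pi=1$ exactly when $\pi$ is at or below the type. Working inwards from the outermost factors, we see that $(g\omega_1,\ldots,g\omega_q)$ is uniform on the tuples of the same type as $(\omega_1,\ldots,\omega_q)$.

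Given vectors $y^{(1)},\ldots,y^{(q)}$, let $m(\pi)$ be the average of $\prod_iy^{(i)}(\omega_i)$ over tuples of type $\pi$, or 0 if there are none. Define $\kappa$ by $m(\pi)=\sum_{\pi^*\le\pi}\kappa(\pi^*)$. These are finite-population versions of the generalized cumulants in [17]. Möbius inversion and Hölder's inequality give

$$\mathbb E\prod_{i=1}^qy^{(i)}(g\omega_i)=\sum_\pi\kappa(\pi)\,\delta_\pi(\omega_1,\ldots,\omega_q),\qquad|\kappa(\pi)|\le C\prod_{i=1}^q|y^{(i)}|_q, \tag{4.1}$$

where $C$ depends only on $q$ and $|S|$.

Now let $q=4$, let every $\pi_s$ be a pairing, and put $t_\pi=\mathbf P^{\otimes4}\delta_\pi$. Then

$$\langle t_\pi,\delta_\pi\rangle=\nu^2,\qquad\langle t_\pi,\delta_{\pi^*}\rangle=O(\nu^2/n_0)\quad\text{for }\pi^*\ne\pi. \tag{4.2}$$

To see this, note that the inner product is a product over $s$, and is zero if $\pi^*$ has a singleton. Otherwise the term for $s$ is the square of the rank of the corresponding Kronecker factor if $\pi^*_s=\pi_s$, and is at most $n_s$ if not. If $\pi^*\neq\pi$ has no singletons, then it differs from $\pi$ at an outermost factor.

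LEMMA 4.1. *Let every $y^{(i)}$ equal $y$, where $y\in\operatorname{Im}\mathbf P$, $\xi=1$ and $|y|_\infty\le K$. The following hold, with constants depending only on $K$, $q$ and $|S|$.*

(a) *If the positions are divided into classes, and each part of each $\pi_s$ lies within one class, then $\kappa(\pi)$ differs by $O(1/n_0)$ from the product of the values of $\kappa$ at the restrictions of $\pi$ to the classes.*

(b) *If $q=2$ and every $\pi_s$ has one part, then $\kappa(\pi)=1$.*

(c) *If $q=4$ and, for some split, $\pi_s$ is $14|23$ on $U$ and $13|24$ on $\bar U$, then $\kappa(\pi)=\rho_U(y)+O(1/n_0)$.*

PROOF. (a) The patterns below $\pi$ form the direct product of those below its restrictions. By Möbius inversion, it suffices to prove the corresponding statement for $m(\pi^*)$ with $\pi^*\le\pi$. If some restriction of $\pi^*$ is not the type of any tuple, both sides are zero. Otherwise choose, independently for each class, a uniform tuple of the required type. With probability $1-O(1/n_0)$, no two classes share a level of an outermost factor. Given this event, the combined tuple is uniform among those of type $\pi^*$.

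(b) When $q=2$ every type occurs, so the functions $\delta_\pi$ are linearly independent. Expand the Kronecker product $\mathbf P$ in (3.1) and compare coefficients with (4.1).

(c) We have $\langle t_\pi,x^{\otimes4}\rangle=\operatorname{tr}\{(\mathbf M\mathbf M^\top)^2\}=\rho_U(y)\nu^2$ for every $g$, because $g$ only permutes the rows and the columns of $\mathbf M$. Take expectations, and use (4.1) and (4.2). □

We also need a standard extension of the Cauchy–Schwarz inequality.

LEMMA 4.2. *Suppose that a product of real arrays is summed over all its indices, and that each index occurs in at least two of the arrays. Then the modulus of the sum is at most the product of the norms of the arrays.*

PROOF. With at least two factors, Hölder's inequality gives $\sum_a\prod_i|A_i(a)|\le\prod_i\{\sum_aA_i(a)^2\}^{1/2}$. Apply this to one index at a time. □

**5. *F*-ratios for a chain of randomizations.** Let $\Omega_1,\ldots,\Omega_p$ be sets of objects with poset block structures, where $\Omega_1$ consists of the observational units. A systematic plan consists of equireplicate maps $\Omega_1\to\cdots\to\Omega_p$ and a map from $\Omega_p$ to the treatments. Let $\mathbf X_j$ and $\mathbf X$ be the design matrices of the composite maps from $\Omega_1$ to $\Omega_j$ and to the treatments. The labels in each $\Omega_j$ are permuted by a randomization $g_j$, independently for different $j$. As in [1], the response is

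$$\mathbf Y=\mathbf X\tau+\sum_{j=1}^p\mathbf X_j(z_j\circ g_j), \tag{5.1}$$

where $\tau$ contains the treatment effects and $z_j$ the effects of the objects in $\Omega_j$. We take the $z_j$ to be fixed; if they are random, condition on them.

Suppose that each structure, refined by pseudofactors if necessary, is structure balanced in relation to the preceding one. This means that, for successive structures $\mathcal P$ and $\mathcal Q$, there are efficiency factors with $\mathbf Q\mathbf P\mathbf I_{\mathcal Q}=\lambda_{\mathbf{PQ}}\mathbf Q$. Recall from [4] that $\mathbf P\triangleright\mathbf Q=\lambda_{\mathbf{PQ}}^{-1}\mathbf{PQP}$, and that $\mathbf P\vdash\mathcal Q$ is what remains of $\mathbf P$ after all these have been removed.

A treatment line of the decomposition table involves a source or pseudosource $\mathbf Q_j$ in each tier, contained in a stratum $\mathbf P_j$, and a source $\mathbf R$ in the treatment structure $\mathcal R$. Define projectors on $\Omega_j$ by

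$$\mathbf D_j=\mathbf Q_j\triangleright\cdots\triangleright\mathbf Q_p\triangleright\mathbf R,\qquad\mathbf E_j=(\mathbf Q_j\triangleright\cdots\triangleright\mathbf Q_p)\vdash\mathcal R .$$

Their ranks $d$ and $e$ do not depend on $j$. The line itself is $\mathbf D_1$, and its Residual is $\mathbf E_1$, so that

$$F=\frac{\mathbf Y^\top\mathbf D_1\mathbf Y/d}{\mathbf Y^\top\mathbf E_1\mathbf Y/e}.$$

We assume the null hypothesis that $\tau$ has no component in $\mathbf R$, so that $\mathbf D_1\mathbf X\tau=\mathbf E_1\mathbf X\tau=0$. Other treatment effects may be present.

Theorem 5.1(d) of [4] and its proof give $\mathbf D_j=\mathbf Q_j\triangleright\mathbf D_{j+1}$ and $\mathbf E_j=\mathbf Q_j\triangleright\mathbf E_{j+1}$. Structure balance gives $\mathbf I_{\mathcal Q}(\mathbf P\triangleright\mathbf L)\mathbf I_{\mathcal Q}=\lambda_{\mathbf{PQ}}\mathbf L$ for every projector $\mathbf L$ onto a subspace of $\operatorname{Im}\mathbf Q$. By induction,

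$$\mathbf X_j^\top\mathbf D_1\mathbf X_j=c_j\mathbf D_j,\qquad\mathbf X_j^\top\mathbf E_1\mathbf X_j=c_j\mathbf E_j, \tag{5.2}$$

where $c_j$ is the replication of $\Omega_j$ multiplied by the efficiency factors linking $\mathbf Q_1,\ldots,\mathbf Q_j$. This is our only use of structure balance. When $p=1$, no balance is needed: any two orthogonal projectors that lie within a stratum and annihilate $\mathbf X\tau$ will serve.

Apply Section 3 to each $\mathbf P_j$, obtaining $S_j$, $\nu_j$, $\varepsilon_j=d/\nu_j$ and $\xi_j=\|\mathbf P_jz_j\|^2/\nu_j$. Both mean squares have expectation $\sigma^2=\sum_jc_j\xi_j$, which we assume is positive. Tier $j$ contributes the proportion $w_j=c_j\xi_j/\sigma^2$. Its *standardized effects* are $y_j=\xi_j^{-1/2}\mathbf P_jz_j$, indexed as in Section 3. Tiers with $\xi_j=0$ are omitted.

Consider a sequence of experiments in which $p$ and the posets $S_j$ are fixed, while everything else may vary. We assume that, for every $j$,

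(C1) the number of levels of each outermost factor in $S_j$ tends to infinity;

(C2) $(d/e)\max\{1,\theta(\mathbf E_j)\}\to0$.

Condition (C2) makes the denominator of $F$ more stable than its numerator. It implies that $\varepsilon_j\to0$.

DEFINITION 2. The effects are *regular* if, for $\omega$ chosen uniformly, the variables $y_j(\omega)^4$ are uniformly integrable along the sequence. The $F$-test is *valid* if $\sup_t|\Pr(F\le t)-\Pr(F_{d,e}\le t)|\to0$, where $F_{d,e}$ has the $F$-distribution of normal theory.

THEOREM 5.1. *Suppose that* (C1) *and* (C2) *hold, that the effects are regular, and that $\theta(\mathbf D_j)\to0$ for every $j$. Put*

$$\varphi=1+\sum_{j=1}^pw_j^2\sum_{\text{splits of }S_j}\iota_U(\mathbf D_j)\,\rho_U(y_j).$$

(a) *If $d$ is constant, then $\varphi\to1$ and $dF$ converges in distribution to $\chi^2_d$.*

(b) *If $d\to\infty$ and $\varphi\to\varphi_\infty$, then $\sqrt{d/2}\,(F-1)$ converges in distribution to $\mathcal N(0,\varphi_\infty)$.*

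*Hence, however $d$ varies, the $F$-test is valid if and only if $\varphi\to1$.*

The proof needs some notation and two lemmas. Write $\mathbf D_1=\mathbf A^\top\mathbf A$, where $\mathbf A$ has $d$ orthonormal rows, and put $\mathbf W_j=c_j^{-1/2}\mathbf A\mathbf X_j$. By (5.2), $\mathbf W_j^\top\mathbf W_j=\mathbf D_j$, and so $\mathbf W_j\mathbf W_j^\top=\mathbf I_d$. Put

$$\mathbf B_{jj}=\mathbf D_j-\varepsilon_j\mathbf P_j,\qquad\mathbf B_{jl}=\mathbf W_j^\top\mathbf W_l\quad(j\ne l),\qquad x_j=y_j\circ g_j.$$

Then $\|\mathbf B_{jl}\|^2\le d$ and $\mathbf B_{jl}=\mathbf P_j\mathbf B_{jl}\mathbf P_l$. Since $\|x_j\|^2=\nu_j$,

$$T:=\sigma^{-2}\mathbf Y^\top\mathbf D_1\mathbf Y-d=\sum_{j,l}\sqrt{w_jw_l}\;x_j^\top\mathbf B_{jl}x_l. \tag{5.3}$$

To expand $T^k$, take $2k$ positions, and call $\{2i-1,2i\}$ the $i$th *link*. A *configuration* $\pi$ assigns a tier to each position, and a pattern to the positions of each tier. Applying (4.1) in each tier gives

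$$\mathbb E(T^k)=\sum_\pi w(\pi)\,\kappa(\pi)\,\mathbf B(\pi). \tag{5.4}$$

Here $w(\pi)$ is the product of the $\sqrt{w_j}$ over the positions, and $\kappa(\pi)$ is the product of the cumulants for the tiers. Also, $\mathbf B(\pi)$ is the sum of $\prod_i\mathbf B_{jl}(\omega_{2i-1},\omega_{2i})$ over the tuples with $\delta=1$ in every tier, where $j$ and $l$ are the tiers of the positions in link $i$. This sum has one index for each factor $s$ and each part of $\pi_s$. The number of configurations is bounded.

If there is a singleton, then $\mathbf B(\pi)=0$, because the sum over an innermost coordinate vanishes. Suppose that there are none. For a given link, let $I$ be the set of factors for which its two positions are together, and $U$ the set for which they form a whole part. If $I$ is nonempty, then $(U,I)$ is admissible, and summing over the indices private to this link replaces $\mathbf B_{jj}$ by $\mathbf B_{jj}[U,I]$. When this has been done for all links, each remaining index occurs in at least two of them. Lemma 4.2 therefore gives, with no assumption on the design,

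$$|\mathbf B(\pi)|\le h^k,\qquad\text{where }h^2=d\max\{1,\theta(\mathbf D_1),\ldots,\theta(\mathbf D_p)\}. \tag{5.5}$$

LEMMA 5.1. *Under the hypotheses of Theorem 5.1, the following are $o(\sqrt d)$:*

(a) *the norm of the submatrix of $\mathbf B_{jl}$ formed by the rows with a given level of an outermost factor, uniformly in that level;*

(b) *the largest singular value of $\mathbf B_{jl}$ after it is rearranged so that its rows are indexed by the $U$-coordinates of its first argument and the $V$-coordinates of its second. Here $\{U,\bar U\}$ is a split of $S_j$, and $V$ is any union of components of $S_l$, possibly none or all of them.*

PROOF. Drop the subscript $j$ from $\mathbf D$, $\mathbf B$, $\theta$ and $\varepsilon$. Since $\|\varepsilon\mathbf P_j\|=\sqrt{\varepsilon d}=o(\sqrt d)$, we may replace $\mathbf B_{jl}$ by $\mathbf W_j^\top\mathbf W_l$.

(a) For level $a$ of factor $s$, the squared norm is $\operatorname{tr}\mathbf D_{aa}=d/n_s+\operatorname{tr}\mathbf B_{aa}$. The last term is an entry of $\mathbf B[S_j\setminus\{s\},S_j]$, so its modulus is at most $\sqrt{\theta d}$.

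(b) We must bound $\langle\mathbf W_j^\top\mathbf W_l,\mathbf H_1\otimes\mathbf H_2\rangle$ when $\|\mathbf H_1\|=\|\mathbf H_2\|=1$. Take singular-value decompositions $\mathbf H_1=\sum_a\gamma_au_a\tilde u_a^\top$ and $\mathbf H_2=\sum_b\eta_bv_b\tilde v_b^\top$, where $u_a$ and $v_b$ are indexed by the $U$- and $\bar U$-coordinates. Put

$$L_{ab}=\|\mathbf W_j(u_a\otimes v_b)\|^2,\qquad\tilde L_{ab}=\|\mathbf W_l(\tilde u_a\otimes\tilde v_b)\|^2 .$$

By the Cauchy–Schwarz inequality, the square of the inner product is at most $(\gamma^\top\mathbf L\eta)(\gamma^\top\tilde{\mathbf L}\eta)$, where $\gamma$ and $\eta$ are unit vectors. The entries of $\tilde{\mathbf L}$ lie in $[0,1]$ and sum to at most $d$, so the second factor is at most $\sqrt d$.

The sum of row $a$ of $\mathbf L$ is at most

$$u_a^\top\mathbf D[\bar U,\bar U]u_a\le\varepsilon\nu_{\bar U}+b_a,\qquad\text{where }b_a=|u_a^\top\mathbf B[\bar U,\bar U]u_a|,$$

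and $\sum_ab_a^2\le\theta d$. If this row sum exceeds $2\varepsilon\nu_{\bar U}$, then it is less than $2b_a$. All such rows together therefore have norm at most $2\sqrt{\theta d}$. The same holds for the columns whose sums exceed $2\varepsilon\nu_U$. After these rows and columns are removed, the largest singular value is at most the geometric mean of the largest row sum and the largest column sum, hence at most $2\varepsilon\sqrt{\nu_j}=2\sqrt{\varepsilon d}$. Thus $\gamma^\top\mathbf L\eta\le(4\sqrt\theta+2\sqrt\varepsilon)\sqrt d=o(\sqrt d)$. □

Let $T_0$ be the right-hand side of (5.3) with the $x_j$ replaced by independent standard normal vectors.

LEMMA 5.2. *Under the hypotheses of Theorem 5.1, suppose that the $|y_j|_\infty$ are bounded. Then, for each fixed $k$,*

$$\mathbb E(T^k)=\sum_{0\le i\le k/2}\frac{k!}{2^i\,i!\,(k-2i)!}\,\{2d(\varphi-1)\}^i\;\mathbb E(T_0^{k-2i})+o(d^{k/2}). \tag{5.6}$$

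PROOF. The coefficients in (5.4) are bounded, and eventually $h=\sqrt d$. Consider configurations without singletons. We show that three kinds have $\mathbf B(\pi)=o(d^{k/2})$.

(i) Suppose that the two positions of some link are together in some $\pi_s$. In the proof of (5.5), this link contributes at most $\sqrt{\theta(\mathbf D_j)d}=o(\sqrt d)$.

(ii) Suppose that (i) does not apply, and that $\pi_s$ has a part of size at least three for some outermost $s$. Its index $a$ occurs in at least three links. Fix $a$, apply Lemma 4.2 to the other indices, and then sum over $a$. One of these links can be bounded uniformly in $a$ by Lemma 5.1(a), while Lemma 4.2 still applies to the others.

In every remaining configuration, the partitions for the outermost factors are pairings. Hence every $\pi_s$ is a pairing, and it depends only on the component containing $s$. Each position thus has one *partner* for each component of its tier, always in another link.

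(iii) Suppose that some position has partners in two different links. Choose one of these links, and sum over all the indices that it shares with the link containing the given position. This is a product of two matrices, one of which has the form in Lemma 5.1(b). The resulting array has norm $o(d)$. Now apply Lemma 4.2 to it and the other $k-2$ links.

We may now assume that all the partners of any position lie in one link. Suppose that the partners of a position in link $A$ include both positions of link $A'$. Then all the partners of those two positions lie in $A$. So $A$ and $A'$ are in the same tier $j$, share indices with no other link, and carry the pattern in Lemma 4.1(c) for some $U$. Call them a *twisted couple*. By (3.2), they contribute the factor $d\{\iota_U(\mathbf D_j)-\varepsilon_j\}$ to $\mathbf B(\pi)$. Every position outside the twisted couples has the same partner for all components.

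By Lemma 4.1, $\kappa(\pi)$ is within $o(1)$ of the product of the $\rho_U(y_j)$ over the twisted couples. Each split yields two twisted patterns, one for $U$ and one for $\bar U$. Summing over $j$ and $U$, a given twisted couple therefore contributes $2d(\varphi-1)+o(d)$.

The fraction in (5.6) counts the ways of choosing $i$ disjoint couples from $k$ links. The other $k-2i$ links are summed over ordinary pairings of positions within tiers. Pairings that join the two positions of a link may be included, since $\operatorname{tr}\mathbf B_{jj}=0$. This sum is $\mathbb E(T_0^{k-2i})$, by Isserlis's formula for normal moments. □

PROOF OF THEOREM 5.1. If $d$ is constant, then $\varphi\to1$ by Lemma 3.1(b) and (C1).

First suppose that the standardized effects are bounded. For standard normal vectors $\tilde x_j$,

$$T_0=\Big\|\sum_j\sqrt{w_j}\,\mathbf W_j\tilde x_j\Big\|^2-d-\sum_jw_j\varepsilon_j(\tilde x_j^\top\mathbf P_j\tilde x_j-\nu_j).$$

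The first term has distribution $\chi^2_d$. The $j$th term of the last sum is $O(\sqrt{\varepsilon_jd})=o(\sqrt d)$ in every $L^q$ norm with $q<\infty$. In case (a), equation (5.6) now shows that the moments of $T$ converge to those of $\chi^2_d-d$. In case (b), it shows that the $k$th moment of $T/\sqrt{2d}$ converges to $k!$ times the coefficient of $t^k$ in $e^{t^2/2}e^{(\varphi_\infty-1)t^2/2}$. In particular $\varphi_\infty\ge0$. Both limiting distributions are determined by their moments.

For regular effects, set the entries of $y_j$ with modulus exceeding $K$ to zero, apply $\mathbf P_j$, and standardize again to obtain $y_j^K$. For large $K$, these vectors are bounded along the sequence, and $|y_j-y_j^K|_4\le\zeta(K)$, where $\zeta(K)\to0$ as $K\to\infty$. The corresponding quadratic form satisfies

$$T-T^K=\sum_{j,l}\sqrt{w_jw_l}\,(x_j-x_j^K)^\top\mathbf B_{jl}(x_l+x_l^K).$$

Hence (4.1) and (5.5) give $\mathbb E(T-T^K)^2\le C\zeta(K)^2d$. Truncation changes $\rho_U$, and hence $\varphi$, by $O(\zeta(K))$, because $[\operatorname{tr}\{(\mathbf M\mathbf M^\top)^2\}]^{1/4}$ is a norm bounded by $\|\mathbf M\|$. Pass to a subsequence on which the truncated values of $\varphi$ converge for every large integer $K$, and then let $K\to\infty$. By [3], Theorem 3.2, $T$ has the same limits as before.

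Finally, apply (5.4) and (5.5), with $k=2$, to the Residual. The variable $\mathbf Y^\top\mathbf E_1\mathbf Y/(e\sigma^2)$ has mean 1 and variance at most $Ce^{-1}\max_j\max\{1,\theta(\mathbf E_j)\}$. By (C2),

$$\mathbf Y^\top\mathbf E_1\mathbf Y/(e\sigma^2)=1+o_P(d^{-1/2}). \tag{5.7}$$

Therefore $\sqrt d(F-1)=T/\sqrt d+o_P(1)$, which proves (a) and (b). Since $d/e\to0$, the variable $F_{d,e}$ has the same limits, with 1 in place of $\varphi_\infty$. Every subsequence has a further subsequence of kind (a) or (b), and this gives the last statement. □

When the test is valid, applying it to $\mathbf Y-\mathbf X\tau$ shows that the usual confidence regions also have the correct limiting coverage.

**6. Necessity of the conditions.** We now ask which designs give a valid test whatever the effects. Write $\iota_U^-=\max\{-\iota_U,0\}$. Our converse assumes that, for every $j$ and every split of $S_j$,

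$$\min\{\iota_U^-(\mathbf D_j),\ d/\nu_U+d/\nu_{\bar U}\}\to0. \tag{6.1}$$

Given (C1), this holds in each of the following cases:

- there are no splits;
- $d=o(n_0)$, and in particular $d$ is bounded;
- $\mathbf D_j=\mathbf A_{\mathrm T}-|\Omega|^{-1}\mathbf J$, where $\mathbf A_{\mathrm T}$ is the averaging matrix of a treatment factor.

In the last case, $d\iota_U=\langle\mathbf A_{\mathrm T},\mathbf A_{\mathrm T}^U\rangle-1\ge-1$, so the minimum is at most $\min\{1/d,\,2d/(n_0-1)\}$.

THEOREM 6.1. *Suppose that* (C1), (C2) *and* (6.1) *hold. Then the following are equivalent:*

(a) *the $F$-test is valid for every sequence of regular effects;*

(b) *the $F$-test is valid for every sequence of effects with $|y_j|_\infty$ bounded;*

(c) *$\theta(\mathbf D_j)\to0$ and $\iota_U(\mathbf D_j)\to0$ for every $j$ and every split of $S_j$.*

*The implication from* (c) *to* (a) *does not need* (6.1).

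PROOF. Theorem 5.1 shows that (c) implies (a), which clearly implies (b). Assume (b). Take all effects outside one tier to be zero, and drop the subscript for that tier. Put $h^2=d\max\{1,\theta(\mathbf D)\}$, and define a quartic form on $\mathbb R^\Omega$ by

$$\Psi(y)=\mathbb E\{(y\circ g)^\top\mathbf B(y\circ g)\}^2-2d\,(y^\top\mathbf Py/\nu)^2 .$$

Note that $\Psi(y)=\Psi(\mathbf Py)$. We first show that, for each $K$,

$$\Psi(y)=o(h^2)\quad\text{uniformly for }|y|_\infty\le K. \tag{6.2}$$

Take any bounded sequence of standardized $y$ in $\operatorname{Im}\mathbf P$. Equation (5.7) did not use any assumption on $\theta(\mathbf D)$. Hence validity implies that $T/\sqrt d$ is tight, and has the same subsequential limits as $(\chi^2_d-d)/\sqrt d$. By (5.4) and (5.5), $\mathbb E(T^4)\le Ch^4$, so $T^2/h^2$ is uniformly integrable. On a subsequence where $h^2/d$ is bounded, it follows that $\mathbb E(T^2)=2d+o(d)$. On one where $h^2/d\to\infty$, we have $T/h\to0$ in probability, so $\mathbb E(T^2)=o(h^2)$. This proves (6.2) for standardized vectors in $\operatorname{Im}\mathbf P$.

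There is a bounded standardized vector $y_0$ in $\operatorname{Im}\mathbf P$: take a multiple of a Kronecker product of zero-sum vectors whose entries are $\pm1$, apart from at most one zero. For $|y|_\infty\le K$ and five fixed, sufficiently large, values of $t$, the vector $\mathbf P(y+ty_0)$ is bounded and has $\xi\ge1$. So $\Psi(y+ty_0)=o(h^2)$ for these $t$. This is a polynomial in $t$ of degree at most four, and extrapolation to $t=0$ proves (6.2).

By polarization, the symmetric four-linear form associated with $\Psi$ is also $o(h^2)$, uniformly on bounded vectors. Given an admissible pair $(U,I)\ne(S,S)$, define a pattern $\pi$ by

$$\pi_s=12|34\ \text{ on }U,\qquad\pi_s=1234\ \text{ on }I\setminus U,\qquad\pi_s=13|24\ \text{ on }S\setminus I .$$

Construct random vectors $a_1,\ldots,a_4$ with entries $\pm1$ as follows. For each $s$, and each two positions that are together in $\pi_s$, take an independent vector of $n_s$ independent random signs. Regard it as a function of the $s$-coordinate, and make it a factor of the vectors for both positions. Then the mean of $\prod_ia_i(\omega_i)$ is $\delta_\pi$.

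Evaluate the four-linear form at $(a_1,\ldots,a_4)$ and average over the signs. Since each $\delta_{\pi^*}$ is invariant under $g$, the first term of $\Psi$ gives the average of $\mathbf B(\pi^*)$ over the images $\pi^*$ of $\pi$ under the 24 permutations of the positions. No image has $12|34$ for every factor, so the second term gives $O(d/n_0)$, by (4.2). The permutations produce each ordered pair of distinct pairings equally often. Using the symmetry of $\mathbf B$, we obtain

$$\|\mathbf B[U,I]\|^2+\|\mathbf B[S\setminus I,S\setminus U]\|^2+b(U,I)=o(h^2), \tag{6.3}$$

where $b(U,I)$ is the value of $\mathbf B(\pi^*)$ for the pattern with $14|23$ on $U$, $1234$ on $I\setminus U$ and $13|24$ on $S\setminus I$. There are three cases.

If $U$ is empty, then $b(U,I)=\|\mathbf B[\emptyset,I]\|^2\ge0$. Hence $\|\mathbf B[\emptyset,I]\|^2=o(h^2)$.

If $U\ne I$, then $(\emptyset,I\setminus U)$ is admissible, and $|b(U,I)|\le\|\mathbf B[\emptyset,I\setminus U]\|^2$ by the Cauchy–Schwarz inequality. The first case and (6.3) give $\|\mathbf B[U,I]\|^2=o(h^2)$.

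If $U=I$, then $\{U,\bar U\}$ is a split and $b(U,U)=d(\iota_U-\varepsilon)$. By (6.1), we may pass to subsequences on which either $\iota_U^-\to0$ or $d/\nu_U+d/\nu_{\bar U}\to0$. In the former situation, $b(U,U)\ge-o(d)$. In the latter, Lemma 3.1(b), applied to $\bar U$, gives $|b(U,U)|\le\|\mathbf B[\bar U,\bar U]\|^2+o(d)$. Either way, (6.3) gives $\|\mathbf B[U,U]\|^2=o(h^2)$.

Thus $\theta(\mathbf D)=o(\max\{1,\theta(\mathbf D)\})$, so $\theta(\mathbf D)\to0$. Now $h^2=d$ eventually, and (6.3) with $U=I$ shows that $\iota_U\to0$. □

Condition (6.1) serves only to prevent a negative intercalation from cancelling the other two terms in (6.3). We do not claim the converse without it.

**7. Some standard designs.** Unevenness is zero exactly when $\mathbf B$ vanishes on every pair of units that share a level of an outermost factor. In that case less is required of the effects.

LEMMA 7.1. *Suppose that $p=1$, $\mathbf E_1=\mathbf P_1-\mathbf D_1$ and $\theta(\mathbf D_1)=0$. Then Theorem 5.1 remains true if only the squares of the standardized effects are uniformly integrable.*

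PROOF. Truncate as before, now with $|y-y^K|_2\le\zeta(K)$. The only patterns that contribute to $\mathbb E(T-T^K)^2$ separate 1 from 2, and 3 from 4, for every factor. The same is true of all types below them. For a uniform tuple of such a type, each of $(\omega_1,\omega_2)$ and $(\omega_3,\omega_4)$ is uniform on the pairs that differ on every outermost factor. These make up a proportion at least $2^{-|S|}$ of all pairs. The Cauchy–Schwarz inequality therefore bounds the relevant cumulants by $C|y-y^K|_2^2\,|y+y^K|_2^2$, and the truncation argument goes through. The standardized Residual sum of squares is $e-T$, so (5.7) also holds. □

COROLLARY 7.1. *Take any Latin squares of orders $n\to\infty$, with rows and columns randomized and no treatment differences. Suppose that the squares of the entries of $\mathbf M$, divided by their mean, are uniformly integrable. With $\iota$ and $\rho$ as in Section 2,*

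$$\sqrt{\frac{n}{2(1+\iota\rho)}}\;(F-1)\ \text{ converges in distribution to }\ \mathcal N(0,1).$$

*The $F$-test is valid for all such effects if and only if $N=o(n^3)$.*

PROOF. Here $\mathbf D=\mathbf A_{\mathrm T}-n^{-2}\mathbf J$ and $\varepsilon=1/(n-1)$. Within any row or column, both $\mathbf D$ and $\varepsilon\mathbf P$ restrict to $n^{-1}(\mathbf I-n^{-1}\mathbf J)$. Hence $\theta(\mathbf D)=\theta(\mathbf E)=0$, and (C1) and (C2) hold.

The number $n^2\langle\mathbf A_{\mathrm T},\mathbf A_{\mathrm T}^U\rangle$ counts the quadruples $(\alpha,\beta,\alpha',\beta')$ for which cells $(\alpha,\beta)$ and $(\alpha',\beta')$ have the same treatment, as do $(\alpha',\beta)$ and $(\alpha,\beta')$. There are $n^2$ with $\alpha=\alpha'$ and $\beta=\beta'$, and four for each intercalate. Thus $\langle\mathbf D,\mathbf D^U\rangle=4N/n^2$, and $\iota_U=\iota$. Apply Lemma 7.1. Necessity follows by taking a bounded $\mathbf M$ of rank one. □

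A uniformly random Latin square has $(1+o(1))n^2/4$ intercalates with probability tending to one [9]. Choosing at random from all squares therefore gives a valid test. For any particular square, $\rho$ can be calculated from the observed responses under the null hypothesis, so Corollary 7.1 also supplies a corrected test.

EXAMPLE 2 (Balanced block designs). Consider a balanced incomplete-block design, or a complete-block design, with replication $r$ and within-block efficiency factor $\lambda\ge1/2$. Then $\mathbf D=(r\lambda)^{-1}\mathbf P\mathbf X\mathbf X^\top\mathbf P$, which agrees with $(r\lambda)^{-1}\mathbf P$ inside each block. Taking traces gives $\varepsilon=(r\lambda)^{-1}$, and so $\theta=0$. There are no splits. By Lemma 7.1, the intrablock $F$-test is valid as $r\to\infty$, however the block size and the number of treatments vary.

EXAMPLE 3 (A sensory experiment). Enlarge the two-phase meatloaf experiment in [4], Example 1, to $b$ blocks and $b$ sessions. The relevant strata are Panellists#Time-orders[Sessions] and Meatloaves[Blocks]. Each has one outermost factor, and hence no splits. Here $d\le2$ and $e=5(b-1)$, and all levels of the outermost factor have equal traces. Lemma 3.1(a) gives $\theta(\mathbf D_j)\le8/b$ and $\theta(\mathbf E_j)\le20$. For regular effects, the tests for Rosemary, Irradiation and their interaction are all valid as $b\to\infty$.

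EXAMPLE 4 (A field trial with a laboratory phase). Suppose that $n$ treatments are grown in $n$ complete blocks. The produce is analysed in $n$ runs crossed with $n$ times. Blocks are allocated to runs, and a pseudofactor for Plots is allocated to times in such a way that the treatments form a Latin square. The calculations above show that all four values of $\theta$ are zero. Only the laboratory stratum has a split, so $\varphi=1+w_1^2\iota\rho$, where $\rho$ refers to the laboratory effects and $w_1$ is their share of the expected mean square. If $\iota$ is bounded away from zero, the test can fail, even though the field design on its own gives a valid test.

EXAMPLE 5 (Strip plots). Apply one two-level factor to the rows, and another to the columns, of an $n\times n$ array, with equal replication. For their interaction, $d=1$ and $\mathbf D=uu^\top\otimes vv^\top$ for unit vectors $u$ and $v$, so $\iota_U=1$. Conditions (C1), (C2) and (6.1) hold. By Theorem 6.1, there are bounded effects for which the test of interaction is not valid.

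**8. Summary.** We have obtained the limiting randomization distribution of $F$-ratios for poset block structures linked by a chain of randomizations. Two indices can be calculated for each treatment line and each tier before any data are collected. Under (C1) and (C2), the $F$-test is valid for all regular effects if these indices tend to zero and, subject to (6.1), only then. If the unevenness vanishes but the intercalation does not, the limit is still normal, with its variance multiplied by $\varphi$. Designs with identical decomposition tables can therefore differ in whether their tests can be trusted.

Our conditions exclude experiments in which an outermost factor has only a few levels, and those in which the Residual has no more than a bounded multiple of the treatment degrees of freedom. These cases, rates of convergence, and nonadditive treatment effects remain to be investigated.
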